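# Polynomial Time Strong Normalization for DLAL by Weighting Lambda-Terms

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Baillot and Terui showed that a lambda-term $t$ typable at depth $d$ in Dual light affine logic (DLAL) normalizes within $|t|^{2^d}$ steps under every strategy. We give a short, self-contained proof of this theorem and of the associated time bound. We put weights on the nodes of a term, subject to one family of inequalities. These inequalities bound the total weight by $|t|^{2^d}$, and they are preserved when a beta-step is undone, while the total weight increases. The reduction sequence is never reordered or simulated in another calculus.*

## 1 Introduction

Light linear logic ([8]) and its affine variant ([1]) capture polynomial time by arranging proofs in levels and allowing a duplicable subproof at most one input. When cuts are eliminated level by level, each round at most squares the size. Baillot and Terui turned this discipline into DLAL, a type system for ordinary lambda-calculus ([3]). Their main theorem gives a polynomial bound for *every* reduction strategy.

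The difficulty lies in passing from one strategy to all of them. Two approaches have been followed:

- The first reorders the reduction. Terui ([11]) shows that any reduction of light affine lambda-calculus can be turned into a level-by-level one which is no shorter, using an auxiliary calculus to deal with erasure. Madet ([9]) simplifies this step for a calculus without erasure and a restricted class of strategies. In [3] the result for DLAL comes from a simulation in Terui's calculus, followed by an appeal to his theorem. The arXiv version obtains in this way $O(n^{2^{d+1}})$ steps, where $n$ is the size of the derivation. It proves the bound $|t|^{2^d}$ for the level-by-level strategy.

- The second counts the copies of each box of a proof-net by means of paths. This is Dal Lago's context semantics ([6]), developed further by Perrinel ([10]). It needs a theory of paths, and a simulation to return to beta-reduction.

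Here we also count copies, so [6] is the closest work in spirit. However, we take the reduction sequence as given and read it backwards. Each node of the last term gets weight 1, and at each earlier step a node gets the total weight of its copies. The proof has two parts:

- Types serve only to mark the duplicable arguments and to show that the two marks of a redex always agree (Section 3). A set-theoretic interpretation does this without normalizing derivations or proving subject reduction.

- An invariant of the weights, *admissibility*, gives the bound (Section 4). This part is untyped.

Several ingredients are borrowed. Our marks are a variant of the stratified terms of [3], and treating § as a shift of levels is an idea of [2]. The interpretation is a graph model in the style of Plotkin and Engeler ([7]). Pulling multiplicities back along a reduction is the method of subject expansion for non-idempotent intersection types ([5, 4]). The squaring at each level goes back to [8]. What is new, to our knowledge, is the admissibility condition and its preservation under expansion. No result of these papers is assumed.

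## 2 Background on Dual light affine logic

**Notations.** A *node* of a term $t$ is an occurrence of a subterm, and $|t|$ is the number of nodes. A node *contains* itself and all the nodes below it. Bound variables are kept distinct from each other and from free variables, so they are renamed when a term is copied. A variable occurrence is *free in* a node if that node contains the occurrence and no binder for it. We write $\longrightarrow$ for one step of beta-reduction.

### 2.1 The type system

Types are generated by
$$A,B ::= \alpha \mid A\multimap B \mid A\Rightarrow B \mid \S A \mid \forall\alpha.A .$$

A judgement $\Gamma;\Delta\vdash t:A$ has a non-linear context $\Gamma$ and a linear context $\Delta$. The latter may also hold *discharged* declarations $x:[A]_\S$, where $[A]_\S$ is not itself a type. Figure 1 recalls the rules of [3], with the following conventions:

- Contexts separated by a comma have disjoint variables.
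- In ($\forall$ i), $\alpha$ is not free in $\Gamma,\Delta$.
- In ($\Rightarrow$ e), the declaration $z:C$ may be absent.
- The premise of (§ i) has no discharged declaration, and $[\Delta]_\S$ discharges every declaration of $\Delta$.

$$\frac{}{;x:A\vdash x:A}\ (\text{Id})$$

$$\frac{\Gamma;\Delta,x:A\vdash t:B}{\Gamma;\Delta\vdash\lambda x.t:A\multimap B}\ (\multimap\text{i})\qquad \frac{\Gamma_1;\Delta_1\vdash t:A\multimap B\quad \Gamma_2;\Delta_2\vdash u:A}{\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash t\,u:B}\ (\multimap\text{e})$$

$$\frac{\Gamma,x:A;\Delta\vdash t:B}{\Gamma;\Delta\vdash\lambda x.t:A\Rightarrow B}\ (\Rightarrow\text{i})\qquad \frac{\Gamma;\Delta\vdash t:A\Rightarrow B\quad ;z:C\vdash u:A}{\Gamma,z:C;\Delta\vdash t\,u:B}\ (\Rightarrow\text{e})$$

$$\frac{\Gamma_1;\Delta_1\vdash t:A}{\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash t:A}\ (\text{Weak})\qquad \frac{x_1:A,x_2:A,\Gamma;\Delta\vdash t:B}{x:A,\Gamma;\Delta\vdash t[x/x_1,x/x_2]:B}\ (\text{Cntr})$$

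$$\frac{;\Gamma,\Delta\vdash t:A}{\Gamma;[\Delta]_\S\vdash t:\S A}\ (\S\text{ i})\qquad \frac{\Gamma_1;\Delta_1\vdash u:\S A\quad \Gamma_2;x:[A]_\S,\Delta_2\vdash t:B}{\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash t[u/x]:B}\ (\S\text{ e})$$

$$\frac{\Gamma;\Delta\vdash t:A}{\Gamma;\Delta\vdash t:\forall\alpha.A}\ (\forall\text{ i})\qquad \frac{\Gamma;\Delta\vdash t:\forall\alpha.A}{\Gamma;\Delta\vdash t:A[B/\alpha]}\ (\forall\text{ e})$$

**Figure 1. The rules of DLAL**

Each judgement of a derivation has a *level*. The final one has level 0. The level goes up by one on passing to the premise of (§ i) or to the right premise of ($\Rightarrow$ e), and is unchanged on passing to any other premise. The *depth* of the derivation is its largest level.

### 2.2 DLAL and beta-reduction

We will prove Theorem 13 of [3] in the following form, which also bounds the size of the reducts.

**Theorem 1 (Polynomial time strong normalization)** *Suppose that $t$ has a DLAL derivation of depth $d$. Then every reduction sequence $t=t_0\longrightarrow\cdots\longrightarrow t_N$ satisfies*
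$$N+|t_N|\le |t|^{2^d},$$
*and can be carried out on a Turing machine in time $O(|t|^{2^{d+2}})$.*

In particular every strategy reaches the normal form within these bounds. As usual, the strategy supplies the position of the next redex, and the cost of making this choice is not counted.

## 3 Light terms

### 3.1 Marks and boxes

A *mark* is either the symbol $\circ$, read "linear", or a natural number. In a *marked term* every variable and every application has a mark, and an abstraction has the mark of its variable. We write $\lambda^m x.s$ and $(s\,u)^m$. Marks are carried along by reduction and do not restrict it.

A redex $((\lambda^m x.s)\,u)^{m'}$ is *matched* if $m=m'$. The argument of an application with mark $i\in\mathbb N$ is called a *box of level $i$*.

**Definition 1** *A marked term is* light *if:*

- (L1) *each variable of mark $\circ$ occurs at most once;*
- (L2) *a box of level $i$ has at most one free variable occurrence, and that variable has mark $i$;*
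- (L3) *each abstraction or application contained in a box of level $i$ has mark $\circ$ or a mark greater than $i$.*

By (L3), the levels of nested boxes increase strictly inwards. Together with (L2), this gives:

- (L4) *a variable occurrence is free in at most one box, and in none if its mark is $\circ$.*

**Lemma 2 (Preservation)** *Contracting a matched redex of a light term yields a light term.*

*Proof.* Let the redex be $((\lambda^m x.s)\,u)^m$. If $m=\circ$, nothing is duplicated. Otherwise $u$ is a box, so it has no free variable of mark $\circ$. This gives (L1).

For (L2) and (L3), only two kinds of box are altered. A box in which $x$ is free has level $m$, and its only free occurrence is replaced by $u$, which is itself a box of level $m$. A box containing the redex acquires no new mark and no new free variable. Its free occurrence is not duplicated, since its level is less than $m$ whenever $m$ is a number. ∎

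### 3.2 From derivations to light terms

Fix a derivation of depth $d$. We mark its terms from the axioms down. An abstraction or application gets mark $\circ$ if it is created by a $\multimap$ rule, and mark $i$ if it is created by a $\Rightarrow$ rule with conclusion at level $i$. In a judgement $\Gamma;\Delta\vdash t:A$ at level $i$, the variables of $\Gamma$ get mark $i$ and those of $\Delta$ get mark $\circ$. All boxes then have level less than $d$.

**Lemma 3** *If $\Gamma;\Delta\vdash t:A$ is at level $i$, then the free variables of $t$ are declared in $\Gamma,\Delta$, the term $t$ is light, and its abstractions and applications have mark $\circ$ or a mark at least $i$.*

*Proof.* By induction on the derivation. In the premise of (§ i) and the right premise of ($\Rightarrow$ e), all free variables have mark $\circ$. Each of them occurs at most once and is free in no box, so changing its mark preserves lightness. This settles (§ i). It also shows that the new box of ($\Rightarrow$ e) satisfies (L2), and (L3) holds because the right premise is at level $i+1$.

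The rule (§ e) substitutes for a variable of mark $\circ$, so it duplicates nothing and alters no box. The rule (Cntr) identifies two variables of mark $i$. The remaining rules are immediate, since joined contexts are disjoint. ∎

It remains to exclude unmatched redexes. Consider the following rewriting of pairs made of a type and a natural number, where $B$ is arbitrary:
$$(\S A,i)\ \triangleright\ (A,i+1),\qquad (\forall\alpha.A,i)\ \triangleright\ (A[B/\alpha],i).$$
A *head* is a pair whose type is a variable or an arrow. Let $H(A,i)$ be the set of heads reachable from $(A,i)$ in zero or more steps. It is nonempty, because choosing $B=\alpha$ makes every step shorten the type. Moreover
$$H(\S A,i)=H(A,i+1),\qquad H(\forall\alpha.A,i)=\bigcup_B H(A[B/\alpha],i).\tag{1}$$

An arrow head $f$ has a mark, a source and a target:

| $f$ | mark | $\mathrm{src}\,f$ | $\mathrm{tgt}\,f$ |
|---|---|---|---|
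| $(A\multimap B,i)$ | $\circ$ | $H(A,i)$ | $H(B,i)$ |
| $(A\Rightarrow B,i)$ | $i$ | $H(A,i+1)$ | $H(B,i)$ |

Given a map $\rho$ from variables to sets of heads, we interpret a marked term as a set of heads:
$$\begin{aligned}
[\![x]\!]_\rho&=\rho(x),\\
[\![\lambda^m x.s]\!]_\rho&=\{f \text{ of mark } m \mid \mathrm{tgt}\,f\subseteq[\![s]\!]_{\rho[x\mapsto \mathrm{src}\,f]}\},\\
[\![(s\,u)^m]\!]_\rho&=\bigcup\{\mathrm{tgt}\,f\mid f\in[\![s]\!]_\rho \text{ of mark } m,\ \mathrm{src}\,f\subseteq[\![u]\!]_\rho\}.
\end{aligned}$$
Each clause is monotone in the interpretations of the subterms. By induction on $s$, the set $[\![s]\!]_\rho$ is monotone in $\rho$, and
$$[\![s[u/x]]\!]_\rho=[\![s]\!]_{\rho[x\mapsto[\![u]\!]_\rho]}.\tag{2}$$

**Lemma 4 (Soundness)** *Let $\Gamma;\Delta\vdash t:A$ be at level $i$ and let $\sigma$ be a type substitution. Suppose that $\rho(x)$ includes $H(B\sigma,i)$ for each $x:B$ in $\Delta$, and includes $H(B\sigma,i+1)$ for each $x:B$ in $\Gamma$ and each $x:[B]_\S$ in $\Delta$. Then $H(A\sigma,i)\subseteq[\![t]\!]_\rho$.*

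*Proof.* By induction on the derivation, for all $\sigma$ and $\rho$. The rules (Id) and (Weak) are immediate.

(Case 1) An arrow rule. Let $f$ be the head given by the arrow type, under $\sigma$, at level $i$. For an introduction, apply the induction hypothesis to $\rho[x\mapsto\mathrm{src}\,f]$. For an elimination, the induction hypotheses say that $f$ belongs to the interpretation of the function and that $\mathrm{src}\,f$ is included in that of the argument. In ($\Rightarrow$ e), the right premise and the conclusion put the same condition on $\rho(z)$.

(Case 2) (§ i). By (1), the statements for the premise and the conclusion coincide.

(Case 3) (§ e) or (Cntr). Apply the induction hypothesis to $\rho[x\mapsto[\![u]\!]_\rho]$ or to $\rho[x_1,x_2\mapsto\rho(x)]$ respectively, and use (2). For (§ e), the condition on $x$ follows from the left premise and (1).

(Case 4) A quantifier rule. Use (1). For ($\forall$ i), apply the induction hypothesis to $\sigma[\alpha\mapsto B]$ for every $B$. The conditions on $\rho$ are unchanged, as $\alpha$ is not free in the contexts. ∎

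**Proposition 5** *A term with a derivation of depth $d$ has a light marking in which all boxes have level less than $d$, and such that every redex of every reduct is matched.*

*Proof.* Take the marking above, which is light by Lemma 3. Call a marked term *nonempty* if its interpretation is nonempty for some $\rho$. The given term is nonempty by Lemma 4.

Sources and targets are nonempty sets, so all subterms of a nonempty term are nonempty. An unmatched redex has empty interpretation for every $\rho$. Hence all redexes of a nonempty term are matched.

Finally, reduction preserves nonemptiness. Indeed, if $f\in[\![\lambda^m x.s]\!]_\rho$ and $\mathrm{src}\,f\subseteq[\![u]\!]_\rho$, then $\mathrm{tgt}\,f\subseteq[\![s[u/x]]\!]_\rho$ by monotonicity and (2). So contracting a redex can only enlarge its interpretation, and therefore that of the whole term. ∎

## 4 Normalization

Types play no further role.

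### 4.1 Weightings

A *weighting* $w$ of a light term gives each node a positive integer. The root has weight 1, and any other node which is not a box has the weight of its parent. We write $\|w\|$ for the sum of all the weights.

**Definition 2** *For $j\in\mathbb N$, a* $j$-use *is a node of one of two kinds:*

- *an application of mark $j$, whose* content *is its box;*
- *an occurrence of a variable of mark $j$ which is free in no box, whose* content *is itself.*

*The* demand *of a use is the weight of its content. A use is* free in *a node $q$ if $q$ contains it and no abstraction of $q$ binds a free variable of its content.*

**Definition 3** *Let $M_j$ be the total weight of the $j$-uses of the term, and $D_j(q)$ the total demand of the $j$-uses free in $q$. The weighting is* admissible *if, for every $j$ and every node $q$,*
$$D_j(q)\le M_j\cdot w(q).$$

The constant weighting 1 is admissible, since $M_j$ is then the number of $j$-uses.

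For an example, write boxes of level 0 in brackets, let $I$ be the identity, and give mark $\circ$ to everything else except $x$ and $y$:
$$(\lambda^0y.(\lambda^0x.h\,x\,x)\,[I\,y])\,[I]\ \longrightarrow\ (\lambda^0y.h\,(I\,y)\,(I\,y))\,[I]\ \longrightarrow\ h\,(I\,I)\,(I\,I).$$
Counting copies gives weight 2 to both boxes of the first term. The demand 2 is passed from the two occurrences of $x$ to the inner box, and from there to the outer one. Each time a binder hides the previous uses, so $D_0$ never exceeds 2. This is why only free uses are counted.

**Lemma 6 (Bound)** *Let $t$ be a light term whose boxes have level less than $d$. Every admissible weighting $w$ of $t$ satisfies $\|w\|\le|t|^{2^d}$.*

*Proof.* Put $n=|t|$. Let $P_j$ be the largest weight of a node contained in no box of level $\ge j$. Then $P_0=1$.

By (L3), no $j$-use is contained in a box of level $\ge j$. (For a variable occurrence, such a box would contain its binder.) Hence $M_j\le nP_j$. An application $a$ of mark $j$ is free in itself, so the weight of its box is at most
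$$D_j(a)\le M_j\cdot w(a)\le nP_j^2 .$$
A node has the weight of the innermost box containing it, or 1 if there is none. Therefore $P_{j+1}\le nP_j^2$, that is, $nP_{j+1}\le(nP_j)^2$. It follows that $\|w\|\le nP_d\le n^{2^d}$. ∎

### 4.2 Expansion

**Lemma 7 (Expansion)** *Let $t$ be light and let $t\longrightarrow t'$ by contraction of a matched redex. If $w'$ is an admissible weighting of $t'$, then $t$ has an admissible weighting $w$ with $\|w\|>\|w'\|$.*

*Proof.* Let $R=((\lambda^m x.s)\,u)^m$ be the redex. Let $x_1,\dots,x_k$ be the occurrences of $x$, and $u_1,\dots,u_k$ the copies of $u$ which replace them. Primed quantities refer to $t'$.

*The weighting.* We assign to the nodes of $t$ their *images* in $t'$:

- a node of $u$ has its $k$ copies as images;
- a node $q$ of $s$ has the image $q[u/x]$, and both $R$ and $\lambda^m x.s$ have the image $s[u/x]$;
- any other node has as image the node at the same position.

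Put $r=w'(s[u/x])$. Define $w(q)$ as the total weight of the images of $q$, except that when $k=0$ all nodes of $u$ get weight $r$.

The root has weight 1. Consider a non-root node which is not a box, and which is not $u$. Either it has the same image as its parent, or their images are again non-box children and their parents, or both lie in an erased $u$. In each case it has the weight of its parent. If $u$ is not a box, then $m=\circ$ and $k\le1$. For $k=0$ we have $w(u)=r$ by definition, and for $k=1$ we have $w(u)=w(x_1)=r$ by (L4). So $w$ is a weighting.

Every node of $t'$ is an image, and $s[u/x]$ is the image of at least three nodes. Hence $\|w\|>\|w'\|$.

*Images of uses.* Call a use of $t$ *ordinary* if it is not $R$ and $x$ is not free in its content. The images of an ordinary use are uses. This needs checking only for a variable occurrence in $u$, whose copy must not become free in a box of $s[u/x]$. If $m=\circ$, no box of $s$ contains $x_1$. If $m$ is a number, the occurrence is bound inside the box $u$, because it is a use.

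When an ordinary use has images, its weight and its demand are the sums of theirs. If it is free in $q$, each of its images is free in an image of $q$, since substitution captures no variable. Conversely, each use of $t'$ is an image of exactly one use of $t$ other than $R$ and the $x_p$. The only possible exceptions are the copies of the free occurrence of $u$, when $u$ is a box.

*Admissibility.* Fix $j$ and put $e=M_j-M'_j$. We show that $e\ge0$ and that, for every node $q$,
$$D_j(q)\le e+\sum_{q'\text{ image of }q}D'_j(q').\tag{3}$$
This suffices: as $w'$ is admissible, the right side is at most $e+M'_j\,w(q)\le M_j\,w(q)$.

(Case 1) $k=0$. The $j$-uses among $R$ and the nodes of $u$ disappear, and each of them has weight and demand $r$. The other $j$-uses are ordinary and correspond one to one to those of $t'$. Thus $e$ is the total demand of the uses that disappear, which gives (3).

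(Case 2) $k\ge1$ and $j\ne m$. All $j$-uses of $t$ are ordinary, and their images are exactly the $j$-uses of $t'$. Thus $e=0$ and (3) holds.

(Case 3) $k\ge1$ and $j=m$. The box $u$ contains no $j$-use, so we may assume that $q$ lies outside $u$. Let $q'$ be its unique image.

The ordinary $j$-uses pass unchanged to $t'$. The others are $R$ and one use $a_p$ for each occurrence $x_p$. Here $a_p$ is $x_p$ itself if $x_p$ is free in no box, and otherwise the application in whose box $x_p$ is free. By (L4), $a_p$ has weight $r$ and demand $w(x_p)$. The use $R$ has weight $r$ and demand
$$w(u)=\sum_{p=1}^k w(x_p).\tag{4}$$

We give $a_p$ a *successor* in $t'$ as follows.

- If $a_p$ is an application, its successor is its image.
- If $a_p=x_p$ and $u$ has a free occurrence, its successor is the copy of that occurrence in $u_p$. This copy is free in no box: it lies in no box inside $s[u/x]$, and the boxes containing $R$ have level less than $j$. It is thus a $j$-use of weight $r$.
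- If $a_p=x_p$ and $u$ is closed, then $a_p$ is *lost*. Its demand is $r$.

A successor has the same weight and demand as $a_p$, and its content has the same free variables as $u$. The successors and the images of ordinary $j$-uses are all the $j$-uses of $t'$. So if $\ell$ uses are lost, then $e=(\ell+1)r$, the extra $r$ coming from $R$.

Suppose that $q$ does not contain $R$. Each $a_p$ free in $q$ is then lost or has its successor free in $q'$.

Suppose that $q$ contains $R$. Then no $a_p$ is free in $q$, as $x$ is bound there. If $R$ is free in $q$, all successors are free in $q'$, and by (4) their demands add up to the demand of $R$ minus $\ell r$.

In both situations $D_j(q)\le D'_j(q')+\ell r$, which gives (3). ∎

### 4.3 The polynomial bounds

*Proof of Theorem 1.* Put $L=|t|^{2^d}$ and mark $t$ as in Proposition 5. Every step of $t_0\longrightarrow\cdots\longrightarrow t_N$ contracts a matched redex, so all the terms are light by Lemma 2. The constant weighting of $t_N$ is admissible and has total $|t_N|$. Applying Lemma 7 $N$ times gives an admissible weighting $w$ of $t$. By Lemma 6,
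$$N+|t_N|\le\|w\|\le L.$$

The same inequality holds for each initial segment, so every term of the sequence has at most $L$ nodes. Write terms in prefix notation with binary de Bruijn indices. A multitape machine performs one step in a single pass, writing a shifted copy of the argument for each occurrence of the bound variable and keeping binder depths on a stack. Each node read or written costs $O(\log L)$.

One step thus takes time $O(L\log L)$, or $O(L^2\log^2L)$ on a single tape. There are at most $L$ steps, so in either model the total time is $O(L^4)=O(|t|^{2^{d+2}})$. ∎

## 5 Conclusion and perspectives

The strong polynomial bound for DLAL follows from one inequality on weights, which survives beta-expansion. The restriction of a box to a single free occurrence is what lets demand pass from a variable to a box without growing, and levels are what let Lemma 6 turn this into a polynomial.

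The proof gives slightly more than Theorem 1. If there is no box of level $j$, then $P_{j+1}=P_j$, so $d$ may be replaced by the number of distinct levels at which ($\Rightarrow$ e) is applied. Moreover Section 4 applies to any light term all of whose reducts have only matched redexes. The bound therefore holds for any other type system that satisfies Proposition 5.
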